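\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\A}{\mathcal A}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\End}{{\rm End}}
\newcommand{\PSL}{{\rm PSL}(2,\CC)}
\newcommand{\SL}{{\rm SL}(2,\CC)}
\title{Finite simple length rigidity for surface group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the translation lengths of $24g-23$ simple closed curves determine every
Kleinian surface group of genus $g$, up to isometry of $\mathbb H^3$. The lengths of all simple
curves determine every non-elementary representation into $\PSL$, discrete or not, under a
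lifting hypothesis in genus two which cannot be omitted. As a first extension, we establish
finite simple length rigidity for Zariski dense representations into any simple Lie group, once
the genus is large. As a second, we establish it for Hitchin representations and every positive
rational length function. These results follow from a Zariski density theorem for orbits of the
mapping class group.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$ and let $\Gamma=\pi_1(S)$. Bridgeman and
Canary \cite{BC} proved that the translation lengths of the simple closed curves on $S$
determine a discrete faithful representation of $\Gamma$ into $\PSL$, up to conjugacy in
${\rm Isom}(\mathbb H^3)$. We show that a fixed collection of curves, of size linear in $g$, is
already enough, and that rigidity persists without discreteness or faithfulness. We then replace
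$\PSL$ by other Lie groups. In each setting the reason is the same: the images of the simple
curves are Zariski dense, so they satisfy no algebraic identity which the whole group does not
satisfy.

\subsection{Simple length rigidity in $\mathbb H^3$}
A representation $\rho:\Gamma\to\PSL$ is {\em non-elementary} if it has no finite orbit in
$\mathbb H^3\cup\partial\mathbb H^3$. We write $\bar\rho$ for its complex conjugate and
$\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$.

\begin{theorem}\label{main}
Let $\rho_1,\rho_2:\Gamma\to\PSL$ be non-elementary. If $g=2$, assume that both lift to $\SL$.
\begin{enumerate}
\item If $\ell_{\rho_1}$ and $\ell_{\rho_2}$ agree on all non-separating simple curves, then
$\rho_1$ is conjugate to $\rho_2$ or to $\bar\rho_2$.
\item There is a set $F$ of at most $24g-23$ non-separating simple curves, depending only on
$S$, such that agreement on $F$ gives the same conclusion whenever $\rho_1$ is discrete and
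faithful, or preserves no plane in $\mathbb H^3$.
\end{enumerate}
\end{theorem}

Discrete faithful representations are non-elementary and lift \cite{Cu}, so each part contains
the theorem of \cite{BC}. The lifting hypothesis cannot be omitted, by the genus two examples of
March\'e and Wolff \cite[Sec.~3]{MW}. At least $12g-12$ curves are needed in (2), since this is
the dimension of quasifuchsian space. Finally, no finite set works for all plane-preserving
representations; see the remark in Section \ref{H3proof}.

\medskip\noindent
{\bf Historical remarks:}
Kourouniotis \cite{Ko} determined a quasifuchsian group by the {\em complex} lengths of finitely
many simple curves. Dal'Bo and Kim \cite{DK} determined Zariski dense representations into
semisimple groups by the lengths of {\em all} curves. For Hitchin representations and $g\ge3$,
Bridgeman, Canary and Labourie \cite{BCL} proved simple length rigidity for the spectral radius.
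Wang \cite{Wa} recently proved it for the Hilbert length, and showed that some finite set of
curves suffices there.

\subsection{Other Lie groups}
A {\em length function} on a real algebraic group is a rational linear combination of logarithms
of spectral radii in algebraic linear representations. Examples are the rational linear forms in
the Jordan projection and, in rank one, the suitably normalized translation length. Curves are
oriented when it matters.

\begin{theorem}\label{general}
For $i=1,2$, let $G_i$ be a non-compact simple real algebraic group of adjoint type with a
length function $\ell_i$. Suppose that the Lie algebra of each $G_i$ has a non-trivial complex
representation of dimension at most $N$, and that $g\ge10N^2$. Then there is a set $F$ of at most
$(2g-2)(\dim G_1+\dim G_2)+1$ non-separating simple curves with the following property. If
$\rho_i:\Gamma\to G_i$ are Zariski dense and
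$$\ell_1(\rho_1(\gamma))=\ell_2(\rho_2(\gamma))\ne0\quad\text{for all }\gamma\in F,$$
then $\rho_2=\theta\circ\rho_1$ for an isomorphism $\theta:G_1\to G_2$.
\end{theorem}

For example, if $g\ge10(n+1)^2$, then finitely many simple lengths determine a Zariski dense
convex cocompact action of $\Gamma$ on real or complex hyperbolic $n$-space. The theorem applies
equally to Zariski dense Anosov representations. We do not know whether, for these, the bound on
the genus can be made independent of $N$. For Hitchin representations it can. Write
$\lambda_1>\dots>\lambda_n>0$ for the eigenvalues of an element in the image of such a
representation.

\begin{theorem}\label{hitchin}
Let $g\ge3$ and $\ell=\sum_{j=1}^{n-1}q_j\log(\lambda_j/\lambda_{j+1})$, where the $q_j$ are
non-negative rationals, not all zero. There is a set $F$ of at most $(4g-4)(n^2-1)+1$
non-separating simple curves with the following property. If two Hitchin representations into
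${\rm PSL}(n,\R)$ have the same $\ell$-lengths on $F$, then either they are conjugate in
${\rm PGL}(n,\R)$, or $q_j=q_{n-j}$ for all $j$ and each is conjugate to the contragredient of
the other.
\end{theorem}

The spectral radius and the Hilbert length give the closed surface length rigidity theorems of
\cite{BCL} and \cite{Wa}, now with a linear bound on the number of curves. The theorem also
covers, for instance, each simple root length. In all three theorems we bound the size of $F$
but do not exhibit it.

\subsection{Orbits of the mapping class group}
Let $\A\subset{\rm Aut}(\Gamma)$ be the group induced by orientation-preserving homeomorphisms.
It acts on ${\rm Hom}(\Gamma,G)$ by precomposition. When $G$ is complex semisimple, we say that a
representation has {\em dense orbit} if its $\A$-orbit is Zariski dense in an irreducible
component of ${\rm Hom}(\Gamma,G)$.

\begin{theorem}\label{dense}
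Let $G=G_1\times\dots\times G_m$ be a product of complex simple groups of adjoint type, and let
$\rho_0=(\rho_0^1,\dots,\rho_0^m):\Gamma\to G$ be Zariski dense. Assume one of the following.
\begin{itemize}
\item[(a)] Each $G_i$ is $\PSL$, each $\rho_0^i$ is non-elementary and, if $g=2$, each lifts to
$\SL$.
\item[(b)] $g\ge3$ and each $\rho_0^i$ is Hitchin for some embedding
$G_i\subset{\rm PGL}(n_i,\CC)$.
\item[(c)] $g\ge10N^2$ and the Lie algebra of each $G_i$ has a non-trivial representation of
dimension at most $N$.
\end{itemize}
Then $\rho_0$ has dense orbit, and the images of the elements of $\Gamma$ which represent
non-separating simple curves are Zariski dense in $G$.
\end{theorem}

The existence of {\em some} dense orbit is known \cite{PiX,KPS,Ba}, but we need a statement
about a prescribed representation. Individual orbits for a single rank one factor were studied by
Previte--Xia \cite{PrX} and Golsefidy--Tamam \cite{GT}, and we claim no novelty for the case
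$m=1$ of (a). Landesman and Litt \cite{LL} classified the finite orbits in large genus, and we
use their theorem in (c). Cantat, Dupont and Martin-Baillon \cite{CDM} study analogous questions
for free groups of large rank.

\medskip\noindent
{\bf Outline of paper:}
In Section \ref{tangent} we show that Dehn twists split $H^1(\Gamma,\g)$ into the tangent space
of an orbit closure and its symplectic complement. We then give conditions under which this
splitting comes from a splitting of $\g$. Sections \ref{psl2}, \ref{hit} and \ref{large} treat the
three cases of Theorem \ref{dense}, and Section \ref{rigidity} deduces the rigidity theorems.

\section{The tangent space to an orbit closure}\label{tangent}

Until Section \ref{rigidity}, $G$ and $\rho_0$ are as in Theorem \ref{dense}. Let
$\g=\bigoplus\g_i$ be the Lie algebra of $G$ and $\kappa$ its Killing form. Fix a non-trivial
irreducible representation $V_i$ of each $\g_i$. Then $G_i\subset{\rm PGL}(V_i)$, and $\g_i$ is
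a $G_i$-invariant direct summand of $\End(V_i)$. On free groups we lift representations to
${\rm SL}(V_i)$ without comment.

We use standard generators $a_1,b_1,\dots,a_g,b_g$ with $\prod[a_j,b_j]=1$, where
$[a,b]=aba^{-1}b^{-1}$, and call each pair $(a_j,b_j)$ a {\em handle}. Subsurfaces are compact,
connected and $\pi_1$-injective.

By a theorem of Li \cite{Li}, ${\rm Hom}(\Gamma,G)$ has $|\pi_1(G)|$ irreducible components.
They are therefore the fibers of the obstruction to lifting to the universal cover of $G$, and
each is $\A$-invariant. Every element of a complex semisimple group is a commutator \cite{PW}, so
within any component the images of $a_1$ and $b_1$ may be prescribed freely. In particular, the
second conclusion of Theorem \ref{dense} follows from the first.

\subsection{Twist classes}
Given $\rho:\Gamma\to G$, let $H=H^1(\Gamma,\g)$, with Goldman's symplectic form $\omega$. If
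$\Sigma$ is a subsurface or a simple curve, let $K(\Sigma)\subset H$ be the kernel of restriction
to $\Sigma$. We use the following standard facts, see \cite{Go1,Go2}.

\begin{itemize}
\item[(F1)] If $\Sigma$ and $\Sigma^c$ are complementary subsurfaces, then
$K(\Sigma)^\perp=K(\Sigma^c)$.
\item[(F2)] Let $a$ be a simple curve and $\g^a$ the centralizer of $\rho(a)$ in $\g$. Twisting
along $a$ by an element $z$ which commutes with $\rho(a)$ gives a representation $\rho_z$. For
$v\in\g^a$, the class $t_a(v)$ tangent to $\rho_{\exp(sv)}$ satisfies
$\omega(t_a(v),u)=\pm\kappa(v,u(a))$. Hence $t_a(\g^a)=K(a)^\perp$. Twist classes of disjoint
curves are orthogonal, and $\omega(t_a(v),t_b(w))=\pm\kappa(v,w)$ if $a$ and $b$ cross once, at
the basepoint.
\item[(F3)] If $\Sigma$ has a single boundary curve $c$ and $\pi_1(\Sigma)$ fixes no non-zero
vector of $\g$, then $u\mapsto u(c)$ maps $Z^1(\pi_1(\Sigma),\g)$ onto $\g$. (The obstruction
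lies in $H^2(\Sigma,c;\g)\cong H_0(\Sigma;\g)=0$.)
\end{itemize}

We say that a subsurface $\Sigma$ is {\em detected} if $K(\Sigma)=\bigcap K(a)$, where $a$ runs
over the simple curves in $\Sigma$. For $\Sigma=S$ this means that $\bigcap K(a)=0$. Detection
may be checked one factor $G_i$ at a time.

\subsection{A generic point}
Let $Y$ be the Zariski closure of $\A\rho_0$, and let $X$ be an irreducible component of $Y$
containing $\rho_0$. The group $\A$ permutes the components of $Y$ transitively. Since $\A$
contains the inner automorphisms and $\rho_0$ is Zariski dense, $X$ is invariant under
conjugation by $G$.

Choose a countable algebraically closed field $k\subset\CC$ over which $G$ and $\rho_0$, and
hence $X$, are defined. {\em From now on, $\rho=(\rho^1,\dots,\rho^m)$ is a $k$-generic point of
$X$.} Thus $\rho$ is a smooth point of $X$, lies on no other component of $Y$, and lies in every
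Zariski open set defined over $k$ which meets $X$. In particular, as is the case for $\rho_0$,
\begin{equation}\label{commutant}
\g^\Gamma=0,\quad\text{and every $\Gamma$-endomorphism of $\g$ is a scalar on each $\g_i$.}
\end{equation}
If $\rho_0^i$ has dense orbit, then by transitivity $X$ dominates the component of
${\rm Hom}(\Gamma,G_i)$ containing $\rho_0^i$, so $\rho^i$ is generic in that component.

Let $U\subset H$ be the image of $T_\rho X\subset Z^1(\Gamma,\g)$. Since $T_\rho X$ contains the
coboundaries, {\em $\rho_0$ has dense orbit if $U=H$.}

For a simple curve $a$, let $\s_a$ be the Lie algebra of the Zariski closure of the group
generated by the semisimple part of $\rho(a)$. Let $\n_a$ be its $\kappa$-orthogonal in $\g^a$.

\begin{lemma}\label{split}
We have $\g^a=\s_a\oplus\n_a$, $\ t_a(\s_a)\subset U$ and $t_a(\n_a)\subset U^\perp$.
\end{lemma}

\begin{proof}
The Killing form is positive definite on the cocharacter lattice of a torus, so it is
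non-degenerate on $\s_a$. This gives the first claim.

If $z$ is a power of $\rho(a)$, then $\rho_z$ is the image of $\rho$ under a power of a Dehn
twist, so $\rho_z\in Y$. The same then holds for every $z$ in the Zariski closure of
$\langle\rho(a)\rangle$, whose Lie algebra contains $\s_a$. Since $Y$ agrees with $X$ near
$\rho$, we get $t_a(\s_a)\subset U$.

Write $\rho(a)=h\,d\,\nu\,h^{-1}$, where $d$ lies in a maximal torus defined over $k$ and $\nu$
is unipotent and commutes with $d$. The Zariski closure $D$ of $\langle d\rangle$ is defined over
$k$, as is every closed subgroup of that torus. The centralizer of $D$ is reductive, so it has
finitely many unipotent classes, each with a $k$-point. We may therefore assume that
$\nu\in G(k)$.

Because $\rho$ is generic, every $u\in T_\rho X$ has the form
$u(\gamma)=\delta(\rho(\gamma))\rho(\gamma)^{-1}$, where $\delta$ is a $k$-derivation of $\CC$
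applied to matrix entries. Since $\delta\nu=0$,
$$u(a)=(1-{\rm Ad}\,\rho(a))(\delta h\cdot h^{-1})+{\rm Ad}(h)(\delta d\cdot d^{-1}).$$
The first term is orthogonal to $\g^a$ and the second lies in $\s_a$. So $\kappa(v,u(a))=0$ for
all $v\in\n_a$, and (F2) gives the last claim.
\end{proof}

\begin{lemma}\label{projection}
If $S$ is detected, then $H=U\oplus U^\perp$. Let $\pi$ be the resulting projection onto $U$.
The family of $\pi$-invariant subspaces contains every $K(a)$, and is closed under intersections
and orthogonal complements.
\end{lemma}

\begin{proof}
The spaces $t_a(\g^a)=K(a)^\perp$ span $H$. By Lemma \ref{split}, $H=U+U^\perp$, and the sum is
direct for dimension reasons. The same lemma shows that $\pi$ preserves each $K(a)^\perp$. The
rest follows since $\pi$ is self-adjoint for $\omega$.
\end{proof}

\noindent
{\bf Remark:} Passing from the powers of a Dehn twist to their closure is a familiar device, see
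\cite{PrX,BGMW,Wa}. Lemma \ref{projection} is in the spirit of the theorem of Boggi, Putman and
Salter \cite{BPS} that lifts of simple curves span a symplectic subspace of the homology of a
finite cover.

\subsection{The projection is local}
Suppose $g\ge3$, and divide the handles into three non-empty consecutive blocks. They span
subsurfaces $\Sigma_1,\Sigma_2,\Sigma_3$ which meet at the basepoint. Let $\Gamma_j$ be their
fundamental groups and $c_j$ their boundary loops, so that $c_1c_2c_3=1$. If $\gamma$ is a
non-separating simple based loop which meets $\Sigma_j$ only at the basepoint, let
$\Sigma_j(\gamma)$ be a regular neighborhood of $\Sigma_j\cup\gamma$.

\begin{prop}\label{criterion}
Suppose that
\begin{enumerate}
\item $S$ is detected,
\item $\rho^i(\Gamma_j)$ acts irreducibly on $V_i$ for all $i$ and $j$,
\item $\pi$ preserves every $K(\Sigma_j)$ and every $K(\Sigma_j(\gamma))$, and
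\item no $\rho_0^i$ has a finite $\A$-orbit up to conjugacy.
\end{enumerate}
Then $\rho_0$ has dense orbit.
\end{prop}

\begin{proof}
By (2), $\g$ is a semisimple $\Gamma_j$-module with no non-zero fixed vector. So, by (F3),
cocycles on any two of the groups $\Gamma_j$ can be prescribed freely and extended to $\Gamma$.
Moreover, each class in $K(\Sigma_1)$ has a unique representative which vanishes on $\Gamma_1$.
We identify the class with this cocycle.

\smallskip\noindent
{\bf Step 1: On $K(\Sigma_1)$, $\pi$ is given by an endomorphism of $\g$.}
Let $(a,b)$ be a handle of $\Sigma_2$ and let $\gamma$ be one of the simple based loops
$a,b,ab,ba,ab^{-1}$. The map $u\mapsto u(\gamma)$ from $K(\Sigma_1)$ to $\g$ is onto, and its
kernel is $K(\Sigma_1(\gamma))$. By (3), there is $\tau_\gamma\in\End(\g)$ with
$$(\pi u)(\gamma)=\tau_\gamma u(\gamma)\quad\text{for all }u\in K(\Sigma_1).$$
Apply the cocycle identity for $u$ and for $\pi u$ to $ab$, $ba$ and $ab^{-1}$. Since $u(a)$ and
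$u(b)$ are arbitrary, we obtain
$$\tau_a\,a=a\,\tau_b,\qquad \tau_b\,b=b\,\tau_a,\qquad \tau_a\,ab^{-1}=ab^{-1}\tau_b,$$
where group elements act through ${\rm Ad}\circ\rho$. The first and third equations show that
$\tau_b$ commutes with $b$. The second then gives $\tau_a=\tau_b$, and the first shows that this
map commutes with $a$. If $(a',b')$ is a later handle of $\Sigma_2$, the simple loop $aa'$ gives
$\tau_a\,a=a\,\tau_{a'}$ in the same way, so $\tau_a=\tau_{a'}$.

There is thus a map $\tau'$ which commutes with $\Gamma_2$ and satisfies $\pi u=\tau'u$ on
$\Gamma_2$. Likewise there is a map $\tau''$ for $\Gamma_3$. The relation $u(c_2)+c_2u(c_3)=0$
holds for both $u$ and $\pi u$, and $u(c_2)$ is arbitrary by (F3). Hence
$\tau'=c_2\tau''c_2^{-1}$, and so $\tau'=\tau''$. Call this map $\tau_1$. It commutes with
$\Gamma_2$ and $\Gamma_3$. By cyclic symmetry, $K(\Sigma_2)$ yields a map $\tau_2$ which commutes
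with $\Gamma_3$ and $\Gamma_1$.

\smallskip\noindent
{\bf Step 2: $\tau_1=\tau_2$.}
By (3), $\pi$ induces an endomorphism of $H/K(\Sigma_3)=H^1(\Gamma_3,\g)$. Both $K(\Sigma_1)$ and
$K(\Sigma_2)$ surject onto this quotient, so $\tau_1-\tau_2$ induces zero on it. Let $E$ be the
image of $\tau_1-\tau_2$. As $\g$ is a semisimple $\Gamma_3$-module, it follows that
$H^1(\Gamma_3,E)=0$. But $\Gamma_3$ is free of rank at least two, so
$\dim H^1(\Gamma_3,E)\ge\dim E$. Thus $E=0$.

\smallskip\noindent
{\bf Step 3: Conclusion.}
The map $\tau=\tau_1=\tau_2$ commutes with $\Gamma$ and induces $\pi$ on
$K(\Sigma_1)+K(\Sigma_2)$. This sum is $H$, since any cocycle agrees on $\Gamma_2$ with one which
vanishes on $\Gamma_1$. By (\ref{commutant}), $U$ is the sum of some of the spaces
$H^1(\Gamma,\g_i)$.

Suppose that the index $i$ is missing from this sum. Then the image of $X$ in
${\rm Hom}(\Gamma,G_i)$ is irreducible of dimension at most $\dim G_i$. The conjugacy class of a
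Zariski dense representation has dimension $\dim G_i$, so the image contains only one such class.
Since $Y$ is a finite union of translates of $X$, this contradicts (4). Therefore $U=H$.
\end{proof}

\section{Representations into $\PSL$}\label{psl2}

In this section we prove case (a) of Theorem \ref{dense}, with $V_i=\CC^2$. We use the following
theorem of Gallo, Kapovich and Marden \cite[Part A]{GKM}, as corrected by Le Fils \cite{LF}. The
exceptions found by Le Fils occur in genus two and do not lift.

\begin{theorem}\label{schottky}
Suppose that a representation of $\Gamma$ into $\PSL$ is non-elementary and, if $g=2$, lifts to
$\SL$. Then there is a pants decomposition of $S$ such that the group of each pair of pants is
mapped isomorphically onto a Schottky group.
\end{theorem}

\subsection{Genus at least three}

\begin{lemma}\label{detect2}
If every $\rho^i$ is irreducible on $\pi_1(\Sigma)$, then $\Sigma$ is detected. In particular,
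$S$ is detected.
\end{lemma}

\begin{proof}
If $\Sigma=S$, remove a disk; restriction is injective on $H^1$. Traces of simple curves generate
the ring of functions on the $\SL$-character variety of a surface with boundary \cite{CM}. At an
irreducible representation this variety is smooth, with tangent space $H^1$, so their
differentials have no common kernel. The differential of the trace of $a$ vanishes on $K(a)$.
\end{proof}

\begin{lemma}\label{lagrangian}
Suppose that each $\rho^i$ is irreducible on each piece of a pants decomposition, and that
$\dim\s_a=m$ for each curve $a$ of the decomposition. Then $U=H$.
\end{lemma}

\begin{proof}
No pants group fixes a non-zero vector of $\g$. By the Mayer--Vietoris sequence, the spaces
$t_a(\s_a)$ therefore span a subspace $L$ of dimension $(3g-3)m=\frac12\dim H$. It is isotropic,
hence Lagrangian, and it lies in $U$. So $U^\perp\subset L\subset U$, and Lemma \ref{projection}
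gives $U^\perp=0$.
\end{proof}

Suppose first that $m=1$, with $g\ge2$, and apply Theorem \ref{schottky} to $\rho_0$. At the
generic point, the pants groups remain irreducible and the eigenvalues of the pants curves are
still not roots of unity. Lemma \ref{lagrangian} shows that $\rho_0$ has dense orbit.

For general $m$, each $\rho^i$ is consequently generic in its component, and so is irreducible on
every handle. If $g\ge3$, Lemmas \ref{detect2} and \ref{projection} verify the hypotheses of
Proposition \ref{criterion}, and (a) follows.

\subsection{Genus two}
Now $g=2$, and each $\rho^i$ is generic in the component which contains the Fuchsian
representations. It inherits from them the following properties. Non-trivial elements have
eigenvalues which are not roots of unity, and non-commuting elements have no common eigenvector.
The next two lemmas, together with (\ref{commutant}), show that $U=H$.

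\begin{lemma}\label{tie}
If $U\ne H$, there are $i\ne j$ such that $\Tr^2\rho^i(b)=\Tr^2\rho^j(b)$ and
$\Tr\,\rho^i([a,b])=\Tr\,\rho^j([a,b])$ whenever the simple curves $a$ and $b$ cross once.
\end{lemma}

\begin{proof}
Identify $\g^a$ with $\CC^m$ by choosing a unit vector $e_i(a)$ in each line $\g_i^a$. If $a$ and
$b$ cross once, set $\eta_i=\kappa(e_i(a),e_i(b))$. In an eigenbasis of $\rho^i(a)$, write
$$\rho^i(a)=\begin{pmatrix}\lambda_i&0\\0&\lambda_i^{-1}\end{pmatrix},\qquad
\rho^i(b)=\begin{pmatrix}p_i&r_i\\s_i&q_i\end{pmatrix}.$$
Then $r_is_i\ne0$ and
\begin{equation}\label{angle}
1-\eta_i^2=\frac{4r_is_i}{\Tr^2\rho^i(b)-4}.
\end{equation}
Also $\eta_i\ne0$, because $a$ and $b$ are not perpendicular in every hyperbolic structure. By
Lemma \ref{split} and (F2), the invertible matrix $\eta={\rm diag}(\eta_i)$ maps $\n_b$ into
$\n_a$, and maps $\n_a$ into $\n_b$.

By Lemma \ref{lagrangian}, $\n_b\ne0$ for some non-separating $b$. Let $I\subset\{1,\dots,m\}$ be
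minimal among the supports of non-zero vectors of $\n_b$. Since $\s_b$ projects onto every
coordinate, $I$ contains two indices $i\ne j$. Any two non-separating curves are joined by a chain
in which consecutive curves cross once \cite[Ch.~4]{FM}. Hence $I$ is a minimal support for every
non-separating curve. By minimality, the vectors of $\n_b$ supported on $I$ form a line, and
$\eta^2$ preserves this line. So $\eta_i^2=\eta_j^2$ for every pair of curves which cross once.

Apply this to the pairs $(a,a^nb)$. The product $r_is_i$ does not depend on $n$, and
$$\Tr^2\rho^i(a^nb)-4=p_i^2\lambda_i^{2n}+q_i^2\lambda_i^{-2n}+2r_is_i-2 .$$
By (\ref{angle}), dividing this by $r_is_i$ gives the same function of $n$ for $i$ as for $j$.
Comparing constant terms gives $r_is_i=r_js_j$, and hence $\Tr^2\rho^i(b)=\Tr^2\rho^j(b)$. The
same holds for $a$ by symmetry. Finally, $\Tr\,\rho^i([a,b])=2-r_is_i(\Tr^2\rho^i(a)-4)$.
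\end{proof}

The remaining computation is adapted from \cite[Sec.~3]{BC}.

\begin{lemma}
If $i$ and $j$ are as in Lemma \ref{tie}, then $\rho^i$ and $\rho^j$ are conjugate.
\end{lemma}

\begin{proof}
Choose lifts to $\SL$ whose traces agree on the four generators. These traces are non-zero. For
each handle $(a,b)$, the identity
$$\Tr[a,b]=\Tr^2a+\Tr^2b+\Tr^2ab-\Tr\,a\ \Tr\,b\ \Tr\,ab-2$$
shows that the traces of $ab$ agree too, so the lifts are conjugate on each handle. We may assume
that they agree on the first handle and send $c=[a_1,b_1]=[a_2,b_2]^{-1}$ to
${\rm diag}(\mu,\mu^{-1})$. On the second handle they then differ by conjugation by a matrix
${\rm diag}(t,t^{-1})$.

Let $x=\rho^i(a_1)$ and $y=\rho^i(a_2)$. Since $a_1^{-1}c$ is conjugate to $a_1^{-1}$, we have
$x_{11}=\mu x_{22}$. Similarly $y_{11}=\mu^{-1}y_{22}$. The entries $x_{22}$, $y_{22}$, $x_{21}$
and $y_{12}$ are non-zero, by the properties of $\rho^i$ noted above. Put
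$$f(w)=2x_{22}y_{22}+x_{21}y_{12}\,w+x_{12}y_{21}\,w^{-1}.$$
The non-separating simple curve $a_1c^na_2c^{-n}$ has trace $f(\mu^{2n})$ for $\rho^i$ and trace
$f(t^2\mu^{2n})$ for $\rho^j$. Therefore $f(t^2w)=\pm f(w)$ identically. The constant term
forces the sign to be positive, and the coefficient of $w$ then gives $t^2=1$.
\end{proof}

\section{Hitchin representations}\label{hit}

In this section we prove case (b), with $V_i=\CC^{n_i}$. A Hitchin representation has the
following properties, by \cite{La} and \cite[Cor.~4.1]{BCL} respectively.
\begin{itemize}
\item[(T1)] Every non-trivial element has eigenvalues of distinct moduli.
\item[(T2)] If two elements have axes with disjoint closures, then every entry of the transition
matrix between their eigenbases is non-zero.
\end{itemize}
Having distinct eigenvalues, and (T2), are open conditions for each element or pair of elements,
so they hold for each $\rho^i$.

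If $(a,b)$ is a handle, (T2) applies to $a$ and $bab^{-1}$. These two elements can then have no
common proper invariant subspace, which gives hypothesis (2) of Proposition \ref{criterion}. It
also follows that the diagonal entries of $\rho_0^i(b)$ in an eigenbasis of $\rho_0^i(a)$ are
non-zero. So $|\Tr\,\rho_0^i(a^nb)|$ is unbounded, which gives (4). It remains to check (1) and
(3).

\subsection{Tori with two or three holes}
A torus $Q$ with $e$ holes is a regular neighborhood of disjoint curves
$\alpha_1,\dots,\alpha_e$ together with a curve $\beta$ which crosses each of them once. The
$\alpha_j$ cut $Q$ into $e$ pairs of pants. The following lemma is an infinitesimal form of the
correlation function argument of \cite{BCL}.

\begin{lemma}\label{ring}
Let $Q\subset S$ be a torus with $e$ holes. If $e=3$, then $Q$ is detected. If $e=2$ and $P$ is
the pair of pants between $\alpha_1$ and $\alpha_2$, then
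$K(Q)=K(P)\cap\bigcap_{a\subset Q}K(a)$.
\end{lemma}

\begin{proof}
We work with one factor. Base the curves so that the axes of
$\alpha_1,\dots,\alpha_e,\beta\alpha_1\beta^{-1}$ cross the axis of $\beta$ consecutively. Let
$u$ lie in $K(a)$ for every simple curve $a\subset Q$. Consider the representation
$\rho_\epsilon=(1+\epsilon u)\rho$ of $\pi_1(Q)$ over $\CC[\epsilon]/(\epsilon^2)$. Call a
quantity {\em constant} if it does not involve $\epsilon$.

Write $\rho_\epsilon(\alpha_j)=E_j\Lambda_jE_j^{-1}$ with $\Lambda_j$ diagonal and constant. Put
$E_{e+1}=\rho_\epsilon(\beta)E_1$ and $M_j=E_j^{-1}E_{j+1}$. The curves
$\alpha_1^{n_1}\cdots\alpha_e^{n_e}\beta$ are simple, so their traces
$$\Tr(\Lambda_1^{n_1}M_1\cdots\Lambda_e^{n_e}M_e)$$
are constant. Each $\Lambda_j$ has distinct entries, so every product
$(M_1)_{p_1p_2}\cdots(M_e)_{p_ep_1}$ is constant. By (T2), we may write $(M_j)_{pq}$ as a
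non-zero constant times $1+\epsilon m^j_{pq}$. Then
\begin{equation}\label{cycle}
m^1_{p_1p_2}+\dots+m^e_{p_ep_1}=0\quad\text{for all }p_1,\dots,p_e.
\end{equation}

If $e=2$ and $u\in K(P)$, we can choose $E_1$ and $E_2$ so that $m^1=0$, and (\ref{cycle}) gives
$m^2=0$. If $e=3$, then (\ref{cycle}) shows that $m^1_{pq}$ is a function of $p$ plus a function
of $q$. Rescaling the columns of $E_1$ and $E_2$, we arrange that $m^1=0$. Then
$m^2_{qr}=-m^3_{rp}$ depends only on $r$, and rescaling the columns of $E_3$ makes both vanish.

In either case all the $M_j$ are constant, so $E_1^{-1}\rho_\epsilon E_1$ is constant. Thus $u$
is a coboundary on $Q$ with values in $\End(V_i)$, and hence with values in the summand $\g_i$.
\end{proof}

\subsection{Assembly}
We claim that every subsurface $\Sigma$ of positive genus with $\chi(\Sigma)\le-3$ is detected.
If $\Sigma$ has boundary, it is the boundary connected sum of a one-holed torus $T$ and a surface
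$\Sigma'$ with $\chi(\Sigma')\le-1$. Each standard generator of $\pi_1(\Sigma')$ lies in a pair of
pants which contains the gluing arc. So $\pi_1(\Sigma)$ is generated by the groups of three-holed
tori containing $T$. A class which is trivial on the simple curves in $\Sigma$ is trivial on each
of these tori, by Lemma \ref{ring}. Its unique representative vanishing on $\pi_1(T)$ then
vanishes on $\pi_1(\Sigma)$. The same argument handles $\Sigma=S$, using the genus two
subsurfaces spanned by the first handle and one other. This proves the claim, and with it (1).

If $\Sigma_j$ has genus at least two, then $\Sigma_j$ and $\Sigma_j(\gamma)$ are detected. If
$\Sigma_j$ has genus one, then its complement is detected, so $\pi$ preserves $K(\Sigma_j)$ by
(F1). In this case $Q=\Sigma_j(\gamma)$ is a two-holed torus with connected complement. The
complement of $P\subset Q$ is connected, of genus $g-2\ge1$, with three boundary curves. It is
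therefore detected, so $\pi$ preserves $K(P)$ by (F1), and $\pi$ preserves $K(Q)$ by Lemma
\ref{ring}. This verifies (3) and completes the proof of (b).

\section{Surfaces of large genus}\label{large}

In this section we prove case (c). Choose each $V_i$ of dimension at most $N$, and put $d=N^2$.
In the next two subsections we consider a single factor and write $V$ for $V_i$.

\subsection{Sliding handles}
We first show that a handle can be split off without losing irreducibility. The use of redundant
generators is modeled on stabilization arguments for finite groups, as in \cite{DT}. We identify
group elements with their images in $\End(V)$. Subalgebras are unital, so they contain the
inverses of their invertible elements.

\begin{lemma}\label{slide}
Suppose that $h\ge d+1$ handles generate the algebra $\End(V)$, and let $\mathcal C$ be a proper
subalgebra. Then there is an automorphism of the free group on these handles, fixing the product
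of their commutators, after which the first handle is not contained in $\mathcal C$ and the other
handles generate $\End(V)$.
\end{lemma}

\begin{proof}
Adjacent handles $(T,T')$ with commutators $c,c'$ may be replaced by $(T',c'^{-1}Tc')$ or by
$(cT'c^{-1},T)$. Using moves of the first kind, we arrange that the first handle is not contained
in $\mathcal C$.

For $2\le j\le h+1$, consider the algebra generated by the handles numbered $j$ to $h$. These $h$
nested algebras have dimensions between $1$ and $d$, so two consecutive ones coincide. Thus some
handle, other than the first, lies in the algebra generated by the later ones. Bring it to the
second position by moves of the second kind. It then lies in the algebra $\mathcal B$ generated
by the handles numbered $3$ to $h$.

Now interchange the first two handles by a move of the first kind, and call the results $(a,b)$
and $(x,y)$. Then $a,b\in\mathcal B$, so $x$, $y$ and $\mathcal B$ generate $\End(V)$. We are
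done unless $a,b\in\mathcal C$. In that case $x$ and $y$ do not both lie in $\mathcal C$.
Replacing $(x,y)$ by $(xy,y)$ if necessary, we may assume that $x\notin\mathcal C$. Put
$z=b^{-1}x$ and apply the automorphism
$$a\mapsto az^{-1},\qquad b\mapsto zbz^{-1},\qquad x\mapsto zxz^{-1}=b^{-1}xb,\qquad
y\mapsto yz^{-1}.$$
It fixes $z$ and fixes $[a,b][x,y]=(aba^{-1})\,z\,(yx^{-1}y^{-1})$. The new first handle contains
$ax^{-1}b\notin\mathcal C$. Since $b\in\mathcal B$, the new second handle and $\mathcal B$
generate an algebra containing $x$, and then $y$.
\end{proof}

For a block $B$ of consecutive handles, let $L(B)$ be the set of products $\prod_{j\in B}w_j$,
taken in increasing order, with $w_j\in\{1,a_j,b_j^{-1}\}$. Each such product is trivial or is a
simple loop. We say that $B$ is {\em spanning} if $L(B)$ spans $\End(V)$.

\begin{lemma}\label{blocks}
After applying an element of $\A$ to $\rho_0^i$, each of the first nine blocks of $d$ handles is
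spanning.
\end{lemma}

\begin{proof}
Work in the free group on all $g$ handles. Its automorphisms which fix the boundary word induce
elements of $\A$. The handles generate $\End(V)$, by Burnside's theorem. We build the blocks one
handle at a time, in such a way that the unused handles always generate $\End(V)$. Since
$g\ge10d$, there are at least $d+1$ unused handles before each of the $9d$ steps.

Let $W$ be the span of $L(B)$ for the block $B$ under construction; initially $W=\CC$. If
$W\ne\End(V)$, then $\mathcal C=\{z:Wz\subset W\}$ is a proper subalgebra. Lemma \ref{slide}
supplies a next handle $(a,b)$ which is not contained in $\mathcal C$, and the new span
$W+Wa+Wb^{-1}$ is larger than $W$. If $W=\End(V)$ already, use the lemma with $\mathcal C=\CC$.
After $d$ steps the block is spanning.
\end{proof}

\subsection{Three spanning blocks detect}
Let each of $\Sigma_1,\Sigma_2,\Sigma_3$ contain three consecutive blocks among the first nine,
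and put the remaining handles in $\Sigma_3$.

\begin{lemma}\label{derivation}
If the nine blocks are spanning for $\rho^i$, then every $\Sigma_j$, every $\Sigma_j(\gamma)$ and
$S$ itself are detected for $\rho^i$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be $\Sigma_j$ or $\Sigma_j(\gamma)$, and let $B_1,B_2,B_3$ be the three blocks in
$\Sigma_j$. Suppose that $u$ is trivial on every simple curve in $\Sigma$. For
$w\in\pi_1(\Sigma)$, set $D(w)=u(w)w\in\End(V)$. Then $D(ww')=D(w)w'+wD(w')$, and $\Tr\,D(w)=0$
if $w$ is simple or trivial.

Choose a basis $z_1,z_2,\dots$ of $\End(V)$ in $L(B_3)$. Define a linear map
$\delta:\End(V)\to\End(V)$ by
$$\Tr(\delta(M)z_l)=-\Tr(MD(z_l))\quad\text{for all }l.$$
If $w\in L(B_1)L(B_2)$, then $\Tr\,D(wz_l)=0$ for all $l$, so $D(w)=\delta(w)$. Since
$1\in L(B_1)\cap L(B_2)$, it follows that $\delta(xy)=\delta(x)y+x\delta(y)$ for all
$x\in L(B_1)$ and $y\in L(B_2)$. These sets span, so $\delta$ is a derivation of $\End(V)$ and
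is therefore inner. After subtracting from $u$ a coboundary with values in $\End(V)$, we may
assume that $D$ vanishes on $L(B_1)$ and $L(B_2)$.

Let $w$ be any remaining standard generator of $\Gamma_j$, or the loop $\gamma$. After inverting
$w$ if necessary, $xw$ is simple for every $x\in L(B_1)$. So $\Tr(xD(w))=0$ for all such $x$, and
$D(w)=0$. Thus $u$ is trivial on $\Sigma$, with values in $\End(V)$ and hence in $\g_i$.

Finally, suppose that $u$ is trivial on all simple curves in $S$. Its representative vanishing on
$\Gamma_1$ then vanishes on every $\Sigma_1(\gamma)$, and so is zero.
\end{proof}

\subsection{Assembly}
Landesman and Litt \cite{LL} proved that a representation of a genus $g$ surface group, possibly
with punctures, into ${\rm GL}(r,\CC)$ has finite image if $r<\sqrt{g+1}$ and its conjugacy class
has finite orbit under the mapping class group. If $\rho_0^i$ had finite orbit up to conjugacy,
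so would its lifts to ${\rm SL}(V_i)$ on the once-punctured surface, of which there are finitely
many. As $\dim V_i\le N$, hypothesis (4) of Proposition \ref{criterion} holds.

Spanning is an open condition, and it implies irreducibility. If $m=1$, then Lemmas \ref{blocks}
and \ref{derivation} verify the other hypotheses, so $\rho_0$ has dense orbit. For general $m$,
each $\rho^i$ is therefore generic in its component. By Lemma \ref{blocks}, the nine blocks are
spanning on a non-empty open subset of this component. They are thus spanning for all the
$\rho^i$ at once, and Proposition \ref{criterion} applies again. This completes the proof of
Theorem \ref{dense}. \qed

\section{Simple length rigidity}\label{rigidity}

If two inequivalent representations give a curve the same length, then the image of that curve
under their product satisfies an algebraic equation. We first show that a few curves suffice to
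violate any such equation.

\subsection{Choosing the curves}

\begin{lemma}\label{choose}
Consider finitely many pairs $(G,P)$, where $G$ is a complex semisimple group of adjoint type and
of dimension at most $\Delta$, and $P$ is a non-zero regular class function on $G$. There is a
set $F$ of at most $(2g-2)\Delta+1$ non-separating simple curves such that, for each pair $(G,P)$
and each Zariski dense $\rho:\Gamma\to G$ with dense orbit, $P(\rho(\gamma))\ne0$ for some
$\gamma\in F$.
\end{lemma}

\begin{proof}
We choose the curves one at a time. For each pair, call a Zariski dense representation with dense
orbit {\em remaining} if $P$ vanishes on the images of the curves chosen so far. Let $Z$ be the
Zariski closure of the set of remaining representations. Initially $\dim Z\le(2g-1)\dim G$. Since
$Z$ is invariant under conjugation, $\dim Z\ge\dim G$ unless $Z$ is empty. It is therefore enough
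to find a curve which lowers the dimension of every non-empty $Z$.

Pick a remaining representation in each irreducible component of each $Z$. Call these
$\sigma_1,\dots,\sigma_r$, and let $P_1,\dots,P_r$ be the associated functions. Let $X$ be an
irreducible component of the closure of the $\A$-orbit of the tuple $(\sigma_1,\dots,\sigma_r)$.
For each $l$, $X$ dominates the component of the representation variety which contains
$\sigma_l$. So evaluating $P_l$ on the image of $a_1$ gives a non-zero function on $X$. The
product of these functions is non-zero, and so is non-zero at some point of the orbit. Hence
there is $f\in\A$ with $P_l(\sigma_l(f(a_1)))\ne0$ for all $l$. The curve $f(a_1)$ is as
required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{H3proof}
For $h\in\PSL$, let $z(h)$ be the ratio of its eigenvalues, which is defined up to inversion. The
translation length of $h$ is $|\log|z(h)||$. Writing $z_l=z(h_l)$ and taking products over all
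choices of signs, define
$$P_4=\prod(z_1^{\pm1}z_2^{\pm1}z_3^{\pm1}z_4^{\pm1}-1),\qquad P_3=P_4(h_1,h_2,h_3,h_3),\qquad
P_2=\prod(z_1^{\pm2}z_2^{\pm2}-1).$$
Each $P_m$ is a non-zero regular class function on $\PSL^m$. Lemma \ref{choose}, with
$\Delta=12$, gives a set $F$ of at most $24g-23$ curves.

A non-elementary representation $\rho$ is conjugate to $\bar\rho$ exactly when it commutes with
an orientation-reversing isometry. Such an isometry must be an involution, and cannot be a point
reflection. So this happens exactly when $\rho$ preserves a plane.

Suppose that the lengths of $\rho_1$ and $\rho_2$ agree on $F$, but that $\rho_1$ is conjugate to
neither $\rho_2$ nor $\bar\rho_2$. Choose one representative of each conjugacy class among
$\rho_1,\bar\rho_1,\rho_2,\bar\rho_2$, and let $\sigma:\Gamma\to\PSL^m$ be their product. Each
factor is Zariski dense, and all algebraic automorphisms of $\PSL$ are inner, so $\sigma$ is
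Zariski dense by Goursat's lemma. By Theorem \ref{dense}(a), it has dense orbit.

\medskip\noindent
{\bf Case I: At most one of $\rho_1$ and $\rho_2$ preserves a plane.}
Then $m$ is $3$ or $4$. If $m=3$, we put the plane-preserving factor last. Since
$|z|^2=z\bar z$, equality of the lengths of $\gamma$ implies that $P_m(\sigma(\gamma))=0$. This
contradicts the choice of $F$.

\medskip\noindent
{\bf Case II: Both preserve a plane.}
Then $m=2$, and $z(\rho_i(\gamma))$ is real whenever $\gamma$ has positive length. So
$P_2(\sigma(\gamma))=0$ whenever $\ell_{\rho_1}(\gamma)=\ell_{\rho_2}(\gamma)>0$. If $\rho_1$ is
discrete and faithful, it acts cocompactly on its plane. All its lengths are then positive, and
we again contradict the choice of $F$. This proves (2).

For (1), assume that the lengths agree on all non-separating simple curves. It suffices to show
that $P_2(\sigma(\gamma))=0$ for every such curve $\gamma$. Apply Theorem \ref{schottky} to
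$\rho_1$, and let $T$ be the product of the Dehn twists about the pants curves. If $\gamma$ is a
pants curve, then its length is positive and we are done. Otherwise $T^n(\gamma)$ is represented
by
$$\gamma_n=\alpha_1^n\cdots\alpha_e^n\gamma,$$
where $\alpha_1,\dots,\alpha_e$ and $\alpha_{e+1}=\gamma\alpha_1\gamma^{-1}$ generate the
stabilizers of consecutive lifts of pants curves crossed by the axis of $\gamma$.

The elements $\alpha_j$ and $\alpha_{j+1}$ do not commute and lie in a common pants group, so
their images under $\rho_1$ are loxodromic and share no fixed point. After division by the $n$th
power of its top eigenvalue, $\rho_1(\alpha_j)^n$ converges to a projection $p_j$ of rank one.
The condition on fixed points shows that $\Tr(p_1\cdots p_e\,\rho_1(\gamma))\ne0$. Hence
$|\Tr\,\rho_1(\gamma_n)|\to\infty$, and $P_2(\sigma(\gamma_n))=0$ for all large $n$. The sequence
$P_2(\sigma(\gamma_n))$ is a linear combination of sequences $n^j\xi^n$ with $\xi\ne0$, so it
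also vanishes at $n=0$. \qed

\medskip\noindent
{\bf Remark:} Some restriction on $\rho_1$ is needed in (2). Given a finite set $F$ of
non-separating curves, choose a surjection of $\Gamma$ onto a free group of rank $g$ which kills
none of them in homology. Choose a representation of this free group into ${\rm SO}(2)$ which is
non-trivial on each of them. Its small deformations in ${\rm PSL}(2,\R)$ include infinitely many
inequivalent non-elementary representations, and for all of these every curve of $F$ has length
zero.

\subsection{Proof of Theorem \ref{general}}
Let $T_i$ be a maximal torus of $G_i(\CC)$. For $h\in G_i(\R)$, let $s\in T_i$ be conjugate to
the semisimple part of $h$. The square of the spectral radius of $h$ in a real representation is
a product $\lambda\bar\lambda$ of two eigenvalues. So there are an integer $q>0$ and finite
Weyl-invariant sets $\mathcal X_i$ of characters of $T_i$ such that, for every $h$,
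$$e^{q\ell_i(h)}=\chi(s)\quad\text{for some }\chi\in\mathcal X_i.$$
If $\ell_i(h)\ne0$, then this character is non-trivial. The product
\begin{equation}\label{P}
P(s_1,s_2)=\prod(\chi_1(s_1)-\chi_2(s_2)),
\end{equation}
taken over all non-trivial $\chi_1\in\mathcal X_1$ and $\chi_2\in\mathcal X_2$, is non-zero and
Weyl-invariant. It therefore extends to a regular class function on $G_1(\CC)\times G_2(\CC)$,
which vanishes at $(h_1,h_2)$ whenever $\ell_1(h_1)=\ell_2(h_2)\ne0$. Let $F$ be given by Lemma
\ref{choose}.

If $\rho_1$ and $\rho_2$ are as in the statement, then $P$ vanishes on the images of the curves
of $F$. By Theorem \ref{dense}(c), the product $(\rho_1,\rho_2)$ cannot be Zariski dense. Its
Zariski closure is a proper real algebraic subgroup which surjects onto both simple factors. By
Goursat's lemma, it is the graph of an isomorphism. \qed

\subsection{Proof of Theorem \ref{hitchin}}
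By a theorem of Guichard, see \cite{Sa} for a proof, the Zariski closure of a Hitchin
representation in ${\rm PGL}(n,\CC)$ is conjugate to one of the following: the whole group,
${\rm PSp}(n,\CC)$ for $n$ even, ${\rm SO}(n,\CC)$ for $n$ odd, the exceptional group
${\sf G}_2$ for $n=7$, or the principal $\PSL$. Each of these has a unique irreducible
$n$-dimensional projective representation up to duality, and for the proper subgroups it is
self-dual.

For each pair of groups on this list, form the function (\ref{P}) associated to $\ell$. If the
sequence $(q_j)$ is not symmetric, then a positive multiple of
$\sum(q_j-q_{n-j})\log(\lambda_j/\lambda_{j+1})$ is the logarithm of a non-trivial character
$\chi$ of the diagonal torus. In that case also consider ${\rm PGL}(n,\CC)$ with the function
$\prod_w(w\chi-1)$, where $w$ runs over the Weyl group. Apply Lemma \ref{choose} to all these
pairs, with $\Delta=2(n^2-1)$, to obtain $F$.

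Suppose that $\rho_1$ and $\rho_2$ have the same $\ell$-lengths on $F$. These lengths are
positive, by (T1). As in the previous proof, but using Theorem \ref{dense}(b), the two
representations differ by an isomorphism of their Zariski closures. So $\rho_2$ is conjugate to
$\rho_1$ or to its contragredient, and by irreducibility the conjugating element is real.

If $\rho_2$ is not conjugate to $\rho_1$, then $\rho_1$ is not self-dual, and so is Zariski dense
in ${\rm PGL}(n,\CC)$. Moreover $\sum(q_j-q_{n-j})\log(\lambda_j/\lambda_{j+1})$ vanishes on
$\rho_1(F)$. By the choice of $F$, the sequence $(q_j)$ is symmetric. \qed

\end{document}
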